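\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}
\title[The square-peg problem in dimension $2^k$]{Configuration Spaces, Dyadic Crosses, and the Square-Peg Problem in Dimension $2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $C^1$-embedded sphere in $\R^d$ contains the vertices of a regular crosspolytope when $d$ is a power of two. This higher-dimensional square-peg theorem was known for $d=2$ and for odd prime powers, so it now holds in every prime-power dimension. The proof extends Schnirel'man's parity count. We construct a $(d-1)$-dimensional family of coordinate crosses such that, on almost every closed hypersurface, the number of inscribed regular crosspolytopes with axes in this family has the parity of the Euler characteristic of the enclosed region. The same construction treats arbitrary separating sets in a spherical shell, and equipartitions of measures by cubical fans.
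\end{abstract}

\maketitle

\section{Introduction}

Does every smooth sphere in $\R^d$ pass through the $2d$ vertices of a regular crosspolytope? By a \emph{regular crosspolytope} we mean the convex hull of points $c\pm re_1,\dots,c\pm re_d$, where $r>0$ and $e_1,\dots,e_d$ is an orthonormal basis. It is \emph{inscribed} in any set that contains its vertices. For $d=2$ this is the smooth case of the square-peg problem of O.~Toeplitz \cite{Toe}, which L.G.~Schnirel'man \cite{Sch} solved. H.~Guggenheimer \cite{Gug} announced a positive answer in all dimensions in 1965, but his argument is flawed (see \cite{Kar}). The question remains the standard higher-dimensional form of the square-peg problem; see \cite[Problem 11.5]{KW} and \cite{MatS}. V.V.~Makeev \cite{Mak} settled $d=3$, and R.N.~Karasev \cite{Kar} settled all odd prime powers. For centrally symmetric convex bodies the answer is yes in every dimension, by a theorem of H.~Yamabe and Z.~Yujob\^o \cite{YY}. As far as we know, no even dimension other than $2$ had been settled.

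Karasev points out that his cohomological argument does not apply to $d=2$, and that Schnirel'man's count does not apply to $d>2$, where inscribed crosspolytopes come in families of positive dimension. We show that a count nevertheless exists whenever $d$ is a power of two. It gives the case $p=2$ of the following statement (Theorem~\ref{thm:main}).

\begin{quote}\itshape
Let $d$ be a power of a prime $p$, and let $U\subset\R^d$ be a compact region with $C^1$ boundary whose Euler characteristic is not divisible by $p$. Then $\partial U$ inscribes a regular crosspolytope. In particular, so does every $C^1$-embedded $(d-1)$-sphere in $\R^d$.
\end{quote}

The dimensions $4,8,16,\dots$ are new. For odd $p$ and smooth spheres the statement is Karasev's.

Among related results, M.~Gromov \cite{Gr69} inscribed a homothet of any simplex in a smooth hypersurface bounding a region of nonzero Euler characteristic, and A.~Akopyan and Karasev \cite{AK} inscribed regular octahedra in simple polytopes. In the plane, J.E.~Greene and A.~Lobb \cite{GL} found rectangles of every shape on smooth curves, and T.~Asano and Y.~Ike \cite{AI} found them on rectifiable curves.

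Our starting point is the treatment of squares by J.~Cantarella, E.~Denne and J.~McCleary \cite{CDM}. They intersect the configurations on a curve with the configurations of the desired shape, make the intersection transverse, and deform the curve to an ellipse. Three things obstruct this plan in $\R^d$.
\begin{enumerate}
\item The intersection has dimension $(d-1)(d-2)/2$. We make it finite by restricting the axes to a $(d-1)$-dimensional family of \emph{dyadic crosses}, indexed by a binary tree.
\item We cannot deform to an ellipsoid. In the first new case, $d=4$, the existence of such an isotopy is the smooth Schoenflies problem. We instead sweep through the level sets of a Morse function.
\item Crosspolytopes shrink to points during the sweep, so we cannot avoid the boundary of the configuration space. We arrange transversality on the boundary and count what happens there.
\end{enumerate}

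In Section~\ref{sect:config} we set up the configuration space and its boundary. In Section~\ref{sect:trans} we prove the transversality theorem and a parity formula valid for any $(d-1)$-dimensional family of crosses. In Section~\ref{sect:cross} we construct the dyadic crosses, check a base case, and prove the main theorem. There we also obtain a version with no regularity assumption (Theorem~\ref{thm:shell}). We also show that almost every smooth Jordan curve inscribes an odd number of squares (Corollary~\ref{cor:random}), which answers the question at the end of \cite{CDM}.

Two ingredients are borrowed. Splitting the test map into sums and differences follows \cite{Kar}. Products of spheres acted on by the automorphisms of a binary tree are a known source of Borsuk--Ulam theorems; see Nguyen H.V.~Hung \cite{Hung}, Gromov \cite{Gr03} and Y.~Memarian \cite{Mem}. What we add is a realization of such a torus by orthogonal crosses in $\R^d$ itself, and the Morse-theoretic count.

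These results fall short of the two main conjectures. We do not prove Toeplitz's conjecture for arbitrary Jordan curves, and we do not settle the crosspolytope problem when $d$ is not a prime power.

\section{Configuration Spaces}\label{sect:config}

Throughout, $d\ge2$, ``smooth'' means $C^\infty$, and a closed manifold is compact without boundary.

\begin{definition}
A \emph{cross} is an unordered set of $d$ mutually orthogonal lines through the origin of $\R^d$. We write $\Cr_d$ for the space of crosses.
\end{definition}

The space $\Cr_d$ is the quotient of $O(d)$ by the signed permutation matrices, so it is a closed manifold. Near any cross $X$ we can smoothly choose unit vectors $e_1,\dots,e_d$ spanning the lines. Regular crosspolytopes correspond bijectively to triples $(c,r,X)$ with $r>0$. We call $r$ the \emph{radius}.

Let $W$ be the vector bundle over $\Cr_d$ whose fiber at $X$ is the space of real functions on the $d$-element set $X$, modulo constants. It has rank $d-1$. We write $[x_i]$ for the class of the function with values $x_1,\dots,x_d$. Each quadratic form $q$ on $\R^d$ defines a section
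\[
\beta_q(X)=[q(e_i)].
\]

\begin{definition}
A \emph{family of crosses} is a closed smooth manifold $D$ with a smooth map to $\Cr_d$. Its configuration space and partial compactification are
\[
N(D)=\R^d\times(0,\infty)\times D,\qquad N[D]=\R^d\times[0,\infty)\times D .
\]
\end{definition}

We write $X$ both for a point of $D$ and for its cross, and $W$ for the pullback of $W$ to any of these spaces. A point of $\partial N[D]$ is a crosspolytope of radius zero that remembers its axes.

Let $f\colon\R^d\to\R$ be smooth. For $c\in\R^d$, $r\ge0$ and a unit vector $e$, put
\[
a(e)=\frac12\int_{-1}^1 df_{c+sre}(e)\,ds,\qquad
b(e)=\int_{-1}^1(1-|s|)\,d^2f_{c+sre}(e,e)\,ds .
\]
Then $a(-e)=-a(e)$ and $b(-e)=b(e)$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(c\pm re)=f(c)\pm r\,a(e)+\tfrac12r^2\,b(e).
\end{equation}

\begin{definition}
On $N[D]$ define
\[
A_f=\sum_i a(e_i)\,e_i,\qquad B_f=[b(e_i)],\qquad h_f=f(c)+\frac{r^2}{2d}\sum_i b(e_i).
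\]
The \emph{test section} is $\tau_f=(A_f,B_f)$, a section of $\R^d\oplus W$. We call $h_f$ the \emph{height}.
\end{definition}

These are independent of the order and signs of the $e_i$, smooth up to the boundary, and linear in $f$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item For $r>0$, the pair $(\tau_f,h_f)$ is obtained from the $2d$ values $f(c\pm re_i)$ by a linear isomorphism depending smoothly on $(r,X)$. We have $\tau_f=0$ exactly when these values agree, and their common value is then $h_f$.
\item For $r=0$ we have $\tau_f=(\nabla f(c),\beta_{H_c}(X))$ and $h_f=f(c)$, where $H_c(e)=d^2f_c(e,e)$.
\item If $P$ is a polynomial of degree at most $2$ with Hessian form $H$, then for all $r\ge 0$
\[
\tau_P=(\nabla P(c),\beta_H(X)),\qquad h_P=P(c)+\frac{r^2}{2d}\operatorname{tr}H .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_i^\pm=f(c\pm re_i)$. By \eqref{eq:taylor}, $a(e_i)=(v_i^+-v_i^-)/2r$, $B_f=[(v_i^++v_i^-)/r^2]$, and $h_f$ is the mean of the $v_i^\pm$. This gives (1). Parts (2) and (3) follow by evaluating the integrals.
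\end{proof}

\section{Configuration Spaces and Transversality}\label{sect:trans}

We use two standard facts from \cite[Chapter 2]{GP}. The first is the parametric transversality theorem: if a smooth family of sections is transverse to the zero section, and so is its restriction to the boundary, then the same is true of almost every member of the family. The second is the homotopy invariance of mod $2$ intersection numbers, in the following form.

\begin{lemma}\label{lem:count}
Let $Y$ be an $n$-manifold without boundary, and let $s_\lambda$, $0\le\lambda\le1$, be a continuous homotopy of sections of a rank $n$ vector bundle over $Y$, whose zeros all lie in one compact set. Suppose that each of $s_0,s_1$ either has no zeros, or is smooth with only nondegenerate zeros. Then the numbers of zeros of $s_0$ and $s_1$ have the same parity.
\end{lemma}

In particular, if $\dim D=d-1$, all smooth sections of $W$ over $D$ with nondegenerate zeros have the same number of zeros mod $2$. We denote this number by $e(D)\in\Z/2$.

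\begin{definition}
A \emph{region} is a compact $d$-dimensional submanifold with boundary $U\subset\R^d$. If $\partial U$ is smooth, a \emph{defining function} for $U$ is a smooth $f$ such that $U=\{f\le0\}$, $0$ is a regular value of $f$, and $f(x)/|x|^2\to\infty$ as $|x|\to\infty$. We call $\partial U$ \emph{transverse to $D$} if the section $(\tau_f,h_f)$ over $N(D)$ is transverse to the zero section.
\end{definition}

By Lemma~\ref{lem:test}(1), the zeros of $(\tau_f,h_f)$ in $N(D)$ are the regular crosspolytopes inscribed in $\partial U$ with axes in $D$. Transversality says that at each of them, motions in $N(D)$ produce arbitrary normal velocities at the $2d$ vertices. It therefore does not depend on $f$. It holds vacuously if there are no such crosspolytopes.

Let $\Pol$ be the space of polynomials of degree at most $2$ on $\R^d$, with Lebesgue measure.

\begin{theorem}[\textbf{Transversality Theorem}]\label{thm:trans}
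Let $D$ be a family of crosses and $f\colon\R^d\to\R$ a smooth function. For almost every $P\in\Pol$, the function $g=f+P$ has the following properties.
\begin{enumerate}
\item $g$ is a Morse function and $0$ is a regular value of $g$.
\item Both $\tau_g$ and its restriction to $\partial N[D]$ are transverse to the zero section.
\item $(\tau_g,h_g)$ is transverse to the zero section over $N(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $(c,r,X)\in N[D]$. The linear map $P\mapsto(\tau_P,h_P)(c,r,X)$ is onto $\R^d\oplus W_X\oplus\R$. Indeed, by Lemma~\ref{lem:test}(3), we may first choose a Hessian that is diagonal in the basis $e_i$ to prescribe $B_P$, then choose $\nabla P(c)$ to prescribe $A_P$, and finally choose $P(c)$ to prescribe $h_P$. Since $\tau$ and $h$ are linear in the function, parametric transversality gives (2) and (3). The maps $P\mapsto\nabla P(c)$ and $P\mapsto P(c)$ are also onto, which gives (1).
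\end{proof}

\subsection{Deformations}

We first check that small perturbations do not let crosspolytopes escape.

\begin{lemma}\label{lem:small}
Let $f$ be a defining function for $U$. There is a closed ball $\mathcal B\subset\Pol$ about $0$ such that:
\begin{enumerate}
\item for $P\in\mathcal B$, the function $f+P$ is a defining function for a region diffeomorphic to $U$;
\item the set of $(x,P)\in N[D]\times\mathcal B$ with $(\tau_{f+P},h_{f+P})(x)=0$ is a compact subset of $N(D)\times\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the growth condition, the sets $\{f+P\le0\}$ with $P$ bounded lie in one compact set $K$. On $K$ the function $|f|+|\nabla f|$ has a positive lower bound. Hence $0$ is a regular value of $f+P$ for all small $P$, and these regions are isotopic. The set in (2) is closed. It is bounded because the points $c\pm re_i$ lie in $K$. By Lemma~\ref{lem:test}(2), a point of it with $r=0$ would be a critical point of $f+P$ at level $0$, so there is none.
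\end{proof}

Now we sweep through all the level sets of a defining function.

\begin{proposition}\label{prop:cobordism}
Let $g$ be a defining function for $U$ with the properties in Theorem~\ref{thm:trans}. Then
\[
Z=\{x\in N[D] : \tau_g(x)=0,\ h_g(x)\le0\}
\]
is a compact manifold with boundary, of dimension $\dim D-d+2$. Its boundary is the disjoint union of
\begin{enumerate}
\item the set of crosspolytopes in $N(D)$ inscribed in $\partial U$;
\item the sets $\{c\}\times\{0\}\times\beta_{H_c}^{-1}(0)$, where $c$ runs over the critical points of $g$ in $U$.
\end{enumerate}
Each section $\beta_{H_c}$ in (2) is transverse to the zero section over $D$.
\end{proposition}

\begin{proof}
By property (2), $\tau_g^{-1}(0)$ is a manifold of dimension $(d+1+\dim D)-(2d-1)$, with boundary at $r=0$. By property (3), $0$ is a regular value of $h_g$ on its interior. On its boundary $c$ is a critical point of $g$, so $h_g=g(c)\ne0$. Thus $Z$ is a manifold whose boundary consists of the part with $h_g=0$ and the part with $r=0$. Lemma~\ref{lem:test} identifies these with (1) and (2). At a point of $Z$ all the points $c\pm re_i$ lie in $U$, so $Z$ is compact.

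On $\partial N[D]=\R^d\times D$ we have $\tau_g=(\nabla g(c),\beta_{H_c}(X))$. At a zero, its derivative is block triangular. The diagonal blocks are the invertible Hessian of $g$ at $c$ and the derivative of $\beta_{H_c}$. So property (2) implies that the second block is onto.
\end{proof}

\subsection{Application to configuration spaces}\label{sect:method}

The following formula reduces the inscription problem to a computation on $D$.

\begin{theorem}\label{thm:parity}
Let $D\subset\Cr_d$ be a closed submanifold of dimension $d-1$, and let $U$ be a region whose boundary is smooth and transverse to $D$. Then the number of regular crosspolytopes inscribed in $\partial U$ with axes in $D$ is finite, and is congruent to $e(D)\,\chi(U)$ mod $2$.
\end{theorem}

\begin{proof}
Let $f$ be a defining function. The manifold $N(D)$ has dimension $2d$, which is the rank of $\R^d\oplus W\oplus\R$. So the zeros of $(\tau_f,h_f)$ are isolated, and by Lemma~\ref{lem:small} there are finitely many.

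Choose $P\in\mathcal B$ such that $g=f+P$ satisfies Theorem~\ref{thm:trans}. By Lemmas~\ref{lem:count} and~\ref{lem:small}, applied to the homotopy $f+\lambda P$, passing from $f$ to $g$ changes neither the parity of the count nor $\chi(U)$. So we may assume $f=g$.

The manifold $Z$ of Proposition~\ref{prop:cobordism} is now compact and one-dimensional, so it has an even number of boundary points. Each critical point $c\in U$ contributes $e(D)$ of them, mod $2$. By Morse theory \cite{Mil},
\begin{equation}\label{eq:morse}
\chi(U)=\sum_{c}(-1)^{\ind c},
\end{equation}
so the number of critical points in $U$ has the parity of $\chi(U)$. The remaining boundary points are the inscribed crosspolytopes.
\end{proof}

To apply this we need two steps.
\begin{description}
\item[Step 1] Construct a closed submanifold $D\subset\Cr_d$ of dimension $d-1$.
\item[Step 2] Show that $e(D)=1$, by counting the zeros of $\beta_q$ for one quadratic form $q$.
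\end{description}

\section{The crosspolytope problem}\label{sect:cross}

Except in Theorem~\ref{thm:main}, we assume in this section that $d=2^k$ with $k\ge1$. We identify $\R^d$ with $(\R^2)^{\otimes k}$, with the product inner product.

\subsection{The configuration space of dyadic crosses}

Consider the tree of binary words of length at most $k$. Its $d$ leaves are the words $w=w_1\cdots w_k$. Let $I$ be the set of the $d-1$ shorter words, including the empty word $\varnothing$. Write $w|j=w_1\cdots w_j$ and $u(\alpha)=(\cos\alpha,\sin\alpha)$.

\begin{definition}
Let $T=(\R/\pi\Z)^I$. For $\theta\in T$ and a leaf $w$, let $L_w(\theta)$ be the line spanned by the unit vector
\[
e_w(\theta)=\bigotimes_{j=1}^k u\Bigl(\theta_{w|(j-1)}+\frac{\pi}{2}\,w_j\Bigr),
\]
which is well defined up to sign. We call $X(\theta)=\{L_w(\theta)\}_w$ a \emph{dyadic cross}, and write $D_k$ for the set of dyadic crosses. A regular crosspolytope is \emph{dyadic} if its cross is.
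\end{definition}

This is indeed a cross. If two leaves first differ at position $j$, with common prefix $v$, then the $j$th factors of their vectors are $u(\theta_v)$ and $u(\theta_v+\pi/2)$, which are orthogonal. Geometrically, $\theta_\varnothing$ selects a splitting of $\R^d$ into two orthogonal halves, $\theta_0$ and $\theta_1$ split those halves independently, and so on. When $d=2$ every cross is dyadic.

\subsection{Tree actions}

As with the cyclic relabelings of a square in \cite{CDM}, each cross occurs several times in our parametrization. Let $G$ be the automorphism group of the rooted tree. An element $\sigma\in G$ is specified by an arbitrary choice of bits $\epsilon_\sigma(v)\in\{0,1\}$ for $v\in I$: it sends the word $vx$ to the word $\sigma(v)$ followed by the letter $x+\epsilon_\sigma(v)$ mod $2$. Thus $|G|=2^{d-1}$. Define
\[
(\theta\cdot\sigma)_v=\theta_{\sigma(v)}+\frac{\pi}{2}\,\epsilon_\sigma(v).
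\]
Comparing tensor factors gives
\begin{equation}\label{eq:action}
L_w(\theta\cdot\sigma)=L_{\sigma(w)}(\theta).
\end{equation}

\begin{proposition}\label{prop:dyadic}
This defines a free action of $G$ on $T$, and $\theta\mapsto X(\theta)$ induces an embedding $T/G\to\Cr_d$. Hence $D_k$ is a closed submanifold of $\Cr_d$ of dimension $d-1$.
\end{proposition}

\begin{proof}
The tensor product map $(\R P^1)^k\to\R P^{d-1}$ is a smooth embedding. The angle $\theta_v$ is the angle of factor $|v|+1$ of $L_w(\theta)$, for any leaf $w$ beginning with $v0$. So $\theta\mapsto(L_w(\theta))_w$ embeds $T$ in the space of labeled crosses. That space is a covering space of $\Cr_d$, so $\theta\mapsto X(\theta)$ is an immersion. Since the labeled cross determines $\theta$, equation \eqref{eq:action} shows that we have a right action. It is free because the lines $L_w(\theta)$ are distinct.

It remains to show that $X(\theta)=X(\theta')$ only if $\theta$ and $\theta'$ lie in one orbit. We use induction on $k$, the case $k=0$ being trivial. The first factors of the lines of $X(\theta)$ have angles $\theta_\varnothing$ and $\theta_\varnothing+\pi/2$. After exchanging the two main subtrees if necessary, we may therefore assume $\theta_\varnothing=\theta'_\varnothing$. For $x\in\{0,1\}$, the lines with first factor at angle $\theta_\varnothing+x\pi/2$ are the products of that factor with the dyadic cross in $(\R^2)^{\otimes(k-1)}$ with parameters $(\theta_{xv})_v$. By induction, $(\theta_{xv})_v$ and $(\theta'_{xv})_v$ differ by an automorphism of the subtree below $x$.
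\end{proof}

\subsection{Base case and conclusion}

Let $S_j$ act as $\operatorname{diag}(1,-1)$ on the $j$th tensor factor and as the identity on the others. Put
\begin{equation}\label{eq:q}
q(x)=\sum_{j=1}^k\langle S_jx,x\rangle .
\end{equation}
This form has trace $0$, and its eigenvalues lie in $[-k,k]$.

\begin{proposition}\label{prop:base}
We have $e(D_k)=1$. Moreover, for $\rho>0$ and $0<\varepsilon<1/k$, the ellipsoid $|x|^2+\varepsilon q(x)=\rho^2$ is transverse to $D_k$ and inscribes exactly one dyadic crosspolytope. It has center $0$ and radius $\rho$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:haar} in Appendix~\ref{sect:ellipsoid}, the section $\beta_q$ has exactly one zero on $D_k$, and this zero is nondegenerate. So $e(D_k)=1$. For $P=|x|^2+\varepsilon q-\rho^2$, Lemma~\ref{lem:test}(3) gives
\[
(\tau_P,h_P)=\bigl(\nabla P(c),\ 2\varepsilon\beta_q(X),\ P(c)+r^2\bigr).
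\]
The three components determine $c=0$, then $X$, then $r=\rho$. The derivative at this zero is block triangular with invertible diagonal blocks.
\end{proof}

We can now extend Schnirel'man's count to dimension $2^k$.

\begin{theorem}\label{thm:count}
Let $d=2^k$, and let $U\subset\R^d$ be a region with smooth boundary.
\begin{enumerate}
\item If $\partial U$ is transverse to $D_k$, then it inscribes finitely many dyadic crosspolytopes, and their number is congruent to $\chi(U)$ mod $2$.
\item If $f$ is a defining function for $U$, then for almost every $P\in\Pol$ the set $\{f+P\le0\}$ is empty or is a region whose boundary is smooth and transverse to $D_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:dyadic} and~\ref{prop:base} carry out the two steps of Section~\ref{sect:method}, so (1) follows from Theorem~\ref{thm:parity}. Part (2) follows from Theorem~\ref{thm:trans}.
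\end{proof}

For odd primes we combine Proposition~\ref{prop:cobordism} with a result of A.Yu.~Volovikov, in the form used in \cite[Section 3]{Kar}. Let $d=p^k$ with $p$ odd, and let $\Gamma=(\Z/p)^k$ act on $SO(d)$ by permuting the columns simply transitively. The result is that the Euler class of $W$ in $H^{d-1}(SO(d)/\Gamma;\Z/p)$ is nonzero.

\begin{theorem}\label{thm:main}
Let $d$ be a power of a prime $p$, and let $U\subset\R^d$ be a region with $C^1$ boundary such that $p\nmid\chi(U)$. Then $\partial U$ inscribes a regular crosspolytope, which can be chosen dyadic if $p=2$. In particular, every $C^1$-embedded $(d-1)$-sphere in $\R^d$ inscribes a regular crosspolytope.
\end{theorem}

\begin{proof}
\textbf{Case 1: $\partial U$ is smooth and $p=2$.} If $\partial U$ inscribed no dyadic crosspolytope, it would be transverse to $D_k$. Theorem~\ref{thm:count} would then make $\chi(U)$ even.

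\textbf{Case 2: $\partial U$ is smooth and $p$ is odd.} Take $D=SO(d)/\Gamma$, and suppose that $\partial U$ inscribes no regular crosspolytope. By Lemma~\ref{lem:small}, this persists under small perturbations by $\Pol$. So we may assume that the defining function satisfies Theorem~\ref{thm:trans}. Since $\Gamma$ has odd order, $D$ and $W$ are orientable, and so is the manifold $Z$ of Proposition~\ref{prop:cobordism}. Its boundary consists only of the sets $\beta_{H_c}^{-1}(0)$. Each of these, oriented as a zero set in $D$, is Poincar\'e dual to the Euler class of $W$. By the block triangular form in the proof of that proposition, the boundary orientation differs from this one by $(-1)^{\ind c}$, up to a sign independent of $c$. Projecting $Z$ to $D$ and using \eqref{eq:morse}, we find that $\chi(U)$ times the Euler class vanishes. This contradicts Volovikov's result.

\textbf{Case 3: $\partial U$ is $C^1$.} Choose a $C^1$ function $f$ with $U=\{f\le0\}$ and $\partial U=\{f=0\}$, such that $\nabla f\neq0$ on $\partial U$ and $f=|x|^4$ outside a ball. Choose smooth $f_n\to f$ in $C^1$, all equal to $f$ outside a larger ball. A smooth vector field transverse to $\partial U$ fills a compact collar with segments along which $f$ has positive derivative. For large $n$ the same is true of $f_n$, and $f_n$ has the sign of $f$ outside the interior of the collar. So $f_n$ vanishes exactly once on each segment, and it is a defining function for a region homeomorphic to $U$.

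Cases 1 and 2 give crosspolytopes $(c_n,r_n,X_n)$ inscribed in $\{f_n=0\}$. Pass to a subsequence converging to $(c,r,X)$ with $r\ge0$. The points $c\pm re_i$ lie on $\partial U$, and $X$ is dyadic if all the $X_n$ are. The vector $A_f$ involves only first derivatives, so $A_f(c,r,X)=\lim A_{f_n}(c_n,r_n,X_n)=0$. If $r=0$, this says that $c\in\partial U$ and $\nabla f(c)=0$, which is impossible. Hence $r>0$.

Finally, an embedded sphere bounds a region that is acyclic by Alexander duality, so its Euler characteristic is $1$.
\end{proof}

\subsection{Further consequences}

Theorem~\ref{thm:main} completes the list of regular polytopes that can always be inscribed in these dimensions.

\begin{corollary}
Let $d=2^k\ge4$. A regular convex $d$-polytope has a similar copy inscribed in every smooth $(d-1)$-sphere in $\R^d$ if and only if it is a simplex or a crosspolytope.
\end{corollary}

\begin{proof}
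The simplex is covered by \cite{Gr69} and the crosspolytope by Theorem~\ref{thm:main}. Any other regular polytope has $m\ge2^d$ vertices, while the similarity group has dimension $1+d(d+1)/2<2^d$. For a small polynomial $P$ of degree less than $m$, the equation $|x|^2-1+P(x)=0$ defines a smooth sphere in the ball $|x|<2$. Such polynomials interpolate arbitrary values at $m$ distinct points. By parametric transversality, for almost every small $P$ this sphere inscribes no copy.
\end{proof}

The paper \cite{CDM} ends by asking whether an odd number of squares occurs for a set of plane curves of full measure, for some natural measure. The next corollary gives a positive answer, for example for Gaussian Fourier series.

\begin{corollary}\label{cor:random}
Let $\gamma(s)=\sum_{n\in\Z}z_ne^{ins}$ have independent random complex coefficients. Suppose that $\gamma$ is almost surely smooth, and that $z_n$ has a density for $|n|\le2$. Then almost surely, if $\gamma$ is an embedding, it inscribes a finite, odd number of squares.
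\end{corollary}

\begin{proof}
Consider the map $(s_1,\dots,s_4)\mapsto(\gamma(s_1),\dots,\gamma(s_4))$ on quadruples of distinct parameters. Fix the $z_n$ with $|n|>2$. The other five coefficients interpolate arbitrary values at four distinct parameters. So for almost every choice of them, the map is transverse to the linear space of squares $\{(c+v,c+iv,c-v,c-iv)\}$. Failure of transversality is a countable union of closed conditions in the $C^1$ topology, so by Fubini's theorem it has probability zero. For an embedding, this transversality is the same as transversality to $D_1=\Cr_2$. Now apply Theorem~\ref{thm:count}.
\end{proof}

For sets close to a round sphere we need no regularity at all. When $d=2$ the bound below is $b/a<1+\sqrt2$, the ratio in B.~Matschke's theorem on curves in an annulus \cite{MatP}.

\begin{theorem}\label{thm:shell}
Let $d=2^k$, and let $0<a<b$ satisfy
\[
\frac{b^2}{a^2}<\frac{\sqrt d+1}{\sqrt d-1}.
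\]
Every compact set $K\subset\{a\le|x|\le b\}$ that separates the origin from infinity inscribes a regular crosspolytope.
\end{theorem}

\begin{proof}
Let $f_1$ be the distance to $K$, taken with a negative sign on the component of $\R^d\setminus K$ that contains the origin. Let $f_0=|x|^2+\varepsilon q-\rho^2$, with $a<\rho<b$ and $\varepsilon>0$ small. Then each $f_\lambda=(1-\lambda)f_0+\lambda f_1$ is negative for $|x|<a$ and positive for $|x|>b$. The values of $f_\lambda$ at the $2d$ vertices form a continuous section $s_\lambda$ of a rank $2d$ bundle over
\[
Y=\{(c,r,X)\in N(D_k): r>|c|\}.
\]

We claim that no crosspolytope with $r=|c|$ has all its vertices in the shell. This is clear if $r=0$. Otherwise some axis has $t=|\langle c,e_i\rangle|/r\ge1/\sqrt d$. The two vertices on that axis have squared norms $2r^2(1\pm t)$, and $1+t>(b^2/a^2)(1-t)$. This proves the claim. It follows that the zeros of the $s_\lambda$ lie in a compact subset of $Y$.

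By Proposition~\ref{prop:base}, $s_0$ has exactly one zero, and it is nondegenerate. By Lemma~\ref{lem:count}, $s_1$ has a zero.
\end{proof}

Our last application is a partition theorem that Karasev \cite{KarF} proved for odd prime powers.

\begin{theorem}
Let $d=2^k$, and let $\mu$ be an absolutely continuous probability measure on $\R^d$. There is a cube such that the $2d$ cones from its center over its facets have equal measure.
\end{theorem}

\begin{proof}
For $(c,X)\in\R^d\times D_k$ and $y\in\R^d$, let $\nu(y)$ be a vector among the $\pm e_i$ that maximizes the inner product with $y$. It is unique off a null set. Let $m_i^\pm$ be the measure of the cone $\{x:\nu(x-c)=\pm e_i\}$. Put
\[
A=\sum_i(m_i^+-m_i^-)e_i=\int\nu(x-c)\,d\mu(x),\qquad B=[m_i^++m_i^-].
\]
Then $(A,B)$ is a continuous section of $\R^d\oplus W$, and its zeros are the required partitions.

Choose a ball whose complement has measure $\delta<1/(1+\sqrt d)$. For $x$ in this ball we use $\langle\nu(x-c),c\rangle\le|x|-|x-c|/\sqrt d$, and outside it we use $\langle\nu(x-c),c\rangle\le|c|$. As $|c|\to\infty$, uniformly in $X$,
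\[
\frac{\langle A,c\rangle}{|c|}\le-\frac{1-\delta}{\sqrt d}+\delta+o(1),
\]
which is eventually negative. So the linear homotopy from $(A,B)$ to $(-c,\beta_q(X))$ has its zeros in a compact set. The latter section has exactly one zero, and it is nondegenerate. Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\section{Future Directions}

The first dimension not covered by Theorem~\ref{thm:main} is $d=6$. No other choice of crosses will make the parity count work there.

\begin{proposition}
If $d$ is not a power of two, then $e(D)=0$ for every family of crosses of dimension $d-1$.
\end{proposition}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of the symmetric group on $d$ letters. It is not transitive. Labeling the lines of a cross up to the action of $S$ defines a covering of $D$ of odd degree. Over this covering, the indicator function of one $S$-orbit is a nowhere zero section of $W$. Pulling back a generic section multiplies its number of zeros by the degree, so $e(D)=0$.
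\end{proof}

In fact, S.~Avvakumov and S.~Kudrya \cite{AvK} show that when $d$ is neither a prime power nor twice one, every compact free space for the symmetric group maps equivariantly to $\R^d$ minus the diagonal. So in those dimensions $W$ has a nowhere zero section over all of $\Cr_d$. A proof there would have to use more than the symmetry of the test section. The argument of \cite{YY} does this when the center is fixed in advance, and it would be interesting to make it work with a moving center.

One may also ask whether the hypothesis on $\chi(U)$ can be dropped. In Proposition~\ref{prop:cobordism} the contributions of different critical points can cancel, and we do not know whether the corresponding crosspolytopes can really disappear.

\appendix

\section{The ellipsoid}\label{sect:ellipsoid}

Here is the computation behind Proposition~\ref{prop:base}.

\begin{lemma}\label{lem:haar}
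For the form $q$ in \eqref{eq:q}, the section $\beta_q$ has exactly one zero on $D_k$, and this zero is nondegenerate.
\end{lemma}

\begin{proof}
We have $\langle\operatorname{diag}(1,-1)\,u(\alpha),u(\alpha)\rangle=\cos2\alpha$. Since $e_w(\theta)$ is a tensor product of unit vectors,
\[
q(e_w(\theta))=\sum_{j=1}^k(-1)^{w_j}\cos2\theta_{w|(j-1)}=\sum_{v\in I}\eta_v(w)\cos2\theta_v .
\]
Here $\eta_v(w)$ is $1$ if $w$ begins with $v0$, is $-1$ if $w$ begins with $v1$, and is $0$ otherwise. These are the Haar functions on the leaves. Each has sum zero. If $v\ne v'$, then either $\eta_v$ and $\eta_{v'}$ have disjoint supports, or one is constant on the support of the other. So the $d-1$ functions $\eta_v$ are mutually orthogonal and orthogonal to the constants, and their classes form a basis of the functions on the leaves modulo constants.

In this basis, the pullback of $\beta_q$ to $T$ is the map $\theta\mapsto(\cos2\theta_v)_{v\in I}$. It vanishes exactly when every $\theta_v$ is $\pi/4$ or $3\pi/4$, and its derivative there is diagonal with entries $\pm2$. So there are $2^{d-1}$ zeros in $T$, all nondegenerate. By Proposition~\ref{prop:dyadic}, $T\to D_k$ is a covering of degree $2^{d-1}$, so there is exactly one zero in $D_k$. It is the cross spanned by the columns of Sylvester's Hadamard matrix.
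\end{proof}

\end{document}
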